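\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the $S$-unit equation over cyclic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell \ge 5$ be a prime and $S$ a finite set of primes. Among the cyclic
number fields of degree $\ell$ in which no prime of $S$ splits, we prove that
only finitely many admit an irrational solution to the $S$-unit equation.
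The case $S=\emptyset$ is a theorem of Freitas, Kraus and Siksek. It follows that
asymptotic Fermat holds over all but finitely many cyclic fields of degree
$\ell$ in which $2$ is inert. For $\ell=5$ the splitting hypothesis cannot be
removed. In composite degree, we determine all cyclic quartic fields with an
exceptional unit, and we construct infinitely many cyclic fields of degree
$10$ that have an exceptional unit although no proper subfield does.
\end{abstract}

\keywords{$S$-unit equation, cyclic fields, exceptional fields, bounded height}
\subjclass[2020]{Primary 11R20; Secondary 11D61, 11G50, 11R27}

\maketitle

\section{Introduction}
Let $F$ be a number field and $S$ a finite set of rational primes.
Write $\OO_{F,S}^\times$ for the group of elements of $F^\times$ that are units
at all primes not lying above $S$. By the theorem of Siegel and Mahler
(see \cite{EG}), the \textbf{$S$-unit equation}
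\begin{equation}\label{eqn:unit}
\lambda+\mu=1, \qquad \lambda,\; \mu \in \OO_{F,S}^\times
\end{equation}
has only finitely many solutions. We call a solution \textbf{irrational} if
$\lambda \notin \Q$. When $S=\emptyset$, an element $\lambda$ occurring in a
solution is called an \textbf{exceptional unit}, and a field containing one is
called \textbf{exceptional}.

We are interested in how often irrational solutions exist as $F$ varies.
Nagell \cite{Nagell} showed that $\Q(\sqrt{5})$ and $\Q(\sqrt{-3})$ are the
only exceptional quadratic fields, and that infinitely many cyclic cubic fields
are exceptional. Much more is now known about cubic fields
\cite{KS}, \cite{Lu}, \cite{TVY}, and in general degree there are local
obstructions such as that of Triantafillou \cite{Tri}. Our starting point is the
theorem of Freitas, Kraus and Siksek \cite{FKS} that, for each prime $\ell \ne 3$,
only finitely many cyclic fields of degree $\ell$ are exceptional. They also show
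that for $\ell=5$ the only one is $\Q(\zeta_{11})^+$.
Recently Viray and Vogt \cite{VV} proved an analogue for projective curves: if a
curve has no rational point and its Jacobian has rank $0$, then it has finitely
many cyclic points of degree $\ell$ for every sufficiently large prime $\ell$.

The argument of \cite{FKS} is local. Modulo a ramified prime, $\lambda$ is
congruent to a common root of $X^\ell-\Norm(\lambda)$ and
$(1-X)^\ell-\Norm(\mu)$, and for units this forces the prime to divide a fixed
non-zero resultant. For $S$-units there are two difficulties. The norms range
over an infinite set, and the two polynomials can have a common root in
characteristic $0$; for example, \eqref{eqn:unit} has rational solutions as soon as
$2 \in S$. We overcome both by a global argument.

\begin{theorem}\label{thm:main}
Let $\ell \ge 5$ be a prime and $S$ a finite set of primes. There are only
finitely many cyclic number fields $F$ of degree $\ell$ such that no prime of
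$S$ splits in $F$ and \eqref{eqn:unit} has an irrational solution.
\end{theorem}

The range of $\ell$ is best possible. For $\ell=3$ the statement fails by
Nagell's result. For $\ell=2$ it fails whenever $S$ contains a prime $p$, as the
roots of $X^2-X-p^{-2k-1}$ $(k \ge 0)$ give solutions in quadratic fields ramified
at $p$. If no prime of $S$ splits in $F$, then every $S$-unit generates a
Galois-stable fractional ideal. Theorem~\ref{thm:main} therefore follows from
the next result.

\begin{theorem}\label{thm:precise}
Let $\ell \ge 5$ be a prime, $S$ a finite set of primes, and $B \ge 0$. There are
only finitely many pairs $(\lambda,\mu)$ such that $F=\Q(\lambda)$ is cyclic of
degree $\ell$, the pair is a solution to \eqref{eqn:unit}, and at least one of the
following holds.
\begin{enumerate}[(a)]
\item $\lvert\ord_\fp(\lambda)\rvert \le B$ and $\lvert\ord_\fp(\mu)\rvert \le B$
for every prime $\fp$ of $F$.
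\item The fractional ideals $\lambda\OO_F$ and $\mu\OO_F$ are stable under
$\Gal(F/\Q)$.
\end{enumerate}
\end{theorem}

We give two applications. Recall that the \textbf{asymptotic Fermat's Last
Theorem} holds over $F$ if, for all sufficiently large primes $p$, the equation
$x^p+y^p+z^p=0$ has no solution in $F$ with $xyz \ne 0$.

\begin{corollary}\label{cor:FLT}
Let $\ell \ge 5$ be a prime. The asymptotic Fermat's Last Theorem holds over all
but finitely many cyclic fields of degree $\ell$ in which $2$ is inert.
\end{corollary}

\begin{corollary}\label{cor:coeff}
Let $\ell \ge 5$ be a prime.
\begin{enumerate}[(i)]
\item Let $\alpha$, $\beta$, $\gamma \in \Q^\times$. Only finitely many cyclic
fields of degree $\ell$ contain irrational units $\varepsilon$, $\delta$ with
$\alpha\varepsilon+\beta\delta=\gamma$.
\item Only finitely many monic irreducible $f \in \Z[X]$ of degree $\ell$ with
cyclic Galois group have prescribed values $f(0)$ and $f(1)$.
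\end{enumerate}
\end{corollary}

Part (i) includes the equation $\varepsilon+\delta=2$, for which the resultant
vanishes. Thus only finitely many cyclic fields of degree $\ell$ contain three
distinct units in arithmetic progression.

One might hope for two further extensions. The first is to drop the splitting
hypothesis from Theorem~\ref{thm:main}. The second is to extend the theorem of
\cite{FKS} to all degrees not divisible by $3$. As every extension of an
exceptional field is exceptional, here one should count only the
\textbf{minimal} exceptional fields, that is, those with no exceptional proper
subfield. Both extensions are false.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}[(i)]
\item For every non-empty $S$, equation \eqref{eqn:unit} has an irrational
solution in infinitely many cyclic quintic fields.
\item There are infinitely many minimal exceptional cyclic fields of degree $10$.
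\end{enumerate}
\end{theorem}

The second extension does hold in the smallest composite degree, where we can
give the complete answer.

\begin{theorem}\label{thm:quartic}
A cyclic quartic field is exceptional if and only if it contains $\sqrt{5}$ or is
the quartic subfield of $\Q(\zeta_{17})$.
\end{theorem}

The idea behind Theorem~\ref{thm:precise} is that the conjugates of $\lambda$ and
$\mu$ satisfy many approximate multiplicative relations, because the Galois
group permutes the infinite places transitively. If there were infinitely many
solutions, the Zariski closure of their vectors of conjugates would therefore
meet the cosets of some subtorus in excess dimension. We prove this in
Section~\ref{sec:tori} by the method of Habegger's proof \cite{Hab} of the bounded
height conjecture of Bombieri, Masser and Zannier \cite{BMZ}; the combination of
Siu's criterion with Ax's theorem is taken from there. The congruence used in
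\cite{FKS} then supplies a point of this closure that is fixed by the cyclic
group, and the tangent space at that point identifies the subtorus.

The fields in Theorem~\ref{thm:counter} come from the covering
$X_1(25) \to X_0(25)$. The fields arising from this covering, and their modular
units, were studied by Lecacheux \cite{Lec} and Darmon \cite{Darmon}, and the
functions we use are Weierstrass units in the sense of Kubert and Lang \cite{KL}.
Our observation is that one such unit $\lambda$, together with $1-\lambda$, has
all its zeros and poles above a single cusp of $X_0(25)$.

\bigskip

\noindent \textbf{Remark.}
Our proof of Theorem~\ref{thm:precise} is by contradiction and, unlike
\cite{FKS}, gives no explicit list of fields. We do not know whether the
splitting hypothesis in Theorem~\ref{thm:main} is needed for $\ell \ge 7$. Nor do
we decide whether there are finitely many minimal exceptional cyclic fields in
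composite degrees other than $4$ and $10$.

\section{Heights on Subvarieties of Tori}\label{sec:tori}
We write $h$ for the absolute logarithmic height. For a point
$P=(P_1,\dots,P_N)$ of $\Gm^N$ over a number field $K$, put $h(P)=\sum_j h(P_j)$.
For $w \in \R^N$ put
\[
h_w(P)=\frac12 \sum_v \frac{[K_v:\Q_v]}{[K:\Q]}\,
\Bigl\lvert \sum_j w_j \log\lvert P_j\rvert_v \Bigr\rvert,
\]
where $v$ runs over the places of $K$. This is a seminorm in $w$. By the product
formula, $h_a(P)=h(P_1^{a_1}\cdots P_N^{a_N})$ for $a \in \Z^N$, and hence
$h_w(P) \le \lVert w\rVert_\infty h(P)$.

Throughout this section $Z \subseteq \Gm^N$ is an irreducible closed subvariety
of dimension $d \ge 1$, defined over $\overline{\Q} \subset \C$. Using the forms
$dX_j/X_j$, we regard the Zariski tangent space $T_zZ$ at any $z \in Z(\C)$ as a
subspace of $\C^N$. The first lemma is a form of Habegger's inequality \cite{Hab};
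we include a proof of the version we need.

\begin{lemma}\label{lem:height}
Let $w_1,\dots,w_d \in \R^N$. Suppose the linear forms
$\langle w_k,\cdot\rangle$ are linearly independent on $T_zZ$ for some smooth
point $z \in Z(\C)$. Then there are a constant $C$ and a dense open
$U \subseteq Z$ such that
\[
h(P) \le C\Bigl(1+\sum_{k=1}^d h_{w_k}(P)\Bigr)
\qquad \text{for all } P \in U(\overline{\Q}).
\]
\end{lemma}
\begin{proof}
Let $Q$ be a large integer; the positive constants $c_1,c_2,c_3$ below are
independent of $Q$. Choose $a_k \in \Z^N$ with
$\lVert a_k-Qw_k\rVert_\infty \le 1$, and let
$\phi=(X^{a_1},\dots,X^{a_d}) : Z \to \Gm^d$.

On a small neighbourhood of $z$ in $Z(\C)$, the holomorphic maps
$g_Q=(Q^{-1}\langle a_k,\log(X/z)\rangle)_k$ converge uniformly to
$(\langle w_k,\log(X/z)\rangle)_k$, which is a local isomorphism at $z$. So there
is a fixed ball $\mathcal{B} \subset \C^d$ about $0$ such that, for all large $Q$,
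the map $g_Q$ takes some neighbourhood of $z$ biholomorphically onto
$\mathcal{B}$. The points corresponding to $\mathcal{B} \cap (2\pi i/Q)\Z^d$ lie
in a single fibre of $\phi$, and $\phi$ is a local isomorphism at each of them.
Thus $\phi$ is dominant and $\deg\phi \ge c_1Q^d$.

Fix $j$. Let $H \subset (\mathbb{P}^1)^{d+1}$ be the closure of the image of
$(X_j,\phi)$, and let $m$ be the degree of $Z \to H$. Let $D_0,\dots,D_d$ be the
pullbacks to $H$ of $\OO(1)$ from the factors, and let $n_k$ be the intersection
number of the $D_i$ with $i \ne k$. Then $mn_0=\deg\phi \ge c_1Q^d$, while
B\'ezout's theorem gives $mn_k \le c_2Q^{d-1}$ for $k \ge 1$. For
$A=D_1+\dots+D_d$ we have
\[
A^d=d!\,n_0, \qquad d\,A^{d-1}\cdot D_0=d!\,(n_1+\dots+n_d).
\]
Siu's criterion \cite[Theorem 2.2.15]{Laz} says that if $D$, $E$ are nef
$\Q$-divisors on a projective variety of dimension $d$ and
$D^d>d\,D^{d-1}\cdot E$, then $D-E$ is big. Hence $(c_3/Q)A-D_0$ is big for a
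fixed integer $c_3>dc_2/c_1$. Some multiple of it is effective, so its height is
bounded below on a dense open subset of $H$. Summing over $j$, we find that on a
dense open subset of $Z$,
\[
h(P) \le \frac{Nc_3}{Q}\sum_k h_{a_k}(P)+O_Q(1)
\le Nc_3\sum_k h_{w_k}(P)+\frac{dNc_3}{Q}\,h(P)+O_Q(1).
\]
The lemma follows on fixing a sufficiently large $Q>2dNc_3$.
\end{proof}

For a subspace $V \subseteq \Q^N$ we write $V_\R$, $V_\C$ for its real and complex
spans, and define
\[
e(V)=\min_{z \in Z(\C)} \dim(T_zZ \cap V_\C).
\]
The minimum is over all points, including singular ones. By semicontinuity it
is attained on a dense open subset of $Z$. In particular $e(V) \le d$.

\begin{lemma}\label{lem:torus}
Let $P_i \in Z(\overline{\Q})$ be a Zariski dense sequence with
$h(P_i) \to \infty$. Let $L \subseteq \R^N$ be a subspace such that
\begin{equation}\label{eqn:small}
h_w(P_i)=o(h(P_i)) \qquad \text{for every } w \in L^\perp.
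\end{equation}
Let $G$ be a group of permutations of the coordinates preserving $Z$ and $L$.
Then there is a $G$-stable subspace $V \subseteq \Q^N$ with
\begin{equation}\label{eqn:excess}
e(V)>\dim V-\dim(V_\R \cap L).
\end{equation}
\end{lemma}
\begin{proof}
We have $T_zZ \cap L_\C \ne 0$ at every smooth point $z$. Otherwise some $d$
elements of $L^\perp$ would satisfy the hypothesis of Lemma~\ref{lem:height}, whose
conclusion contradicts \eqref{eqn:small}.

As $\C$ is uncountable, we can choose a smooth point $z \in Z(\C)$ at which
$\dim(T_zZ \cap L_\C)$ is minimal and $\dim(T_zZ \cap V_\C)=e(V)$ for every
$V \subseteq \Q^N$. Near $z$, the map $\log(X/z) \bmod L_\C$ has constant rank
less than $d$. So there is a non-constant holomorphic map $\gamma$ from a disc
to $Z(\C)$, with $\gamma(0)=z$, such that $\log(\gamma/z)$ takes values in $L_\C$.

Let $V \subseteq \Q^N$ be the smallest subspace such that $\log(\gamma/z)$ takes
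values in $V_\C$. Let $v_1,\dots,v_n$ be a basis of $V \cap \Z^N$ and write
$\log(\gamma/z)=\sum f_kv_k$. The $f_k$ vanish at $0$, so by minimality they are
$\Q$-linearly independent modulo constants. For such functions, Ax's theorem
\cite[Theorem 3]{Ax} states that
\[
\operatorname{trdeg}_\C \C(f_1,\dots,f_n,\exp f_1,\dots,\exp f_n) \ge n+1.
\]
The field generated by the $f_k$ has transcendence degree at most
$\dim(V_\R \cap L)$. The field generated by the $\exp f_k$ has transcendence
degree $\dim Y$, where $Y$ is the Zariski closure of the image of $\gamma$. Now $Y$
lies both in $Z$ and in the coset through $z$ of the subtorus with Lie algebra
$V_\C$. Hence $\dim Y \le \dim(T_zZ \cap V_\C)=e(V)$, and $V$ satisfies
\eqref{eqn:excess}.

It remains to make $V$ stable under $G$. Put
$\delta(V)=e(V)+\dim(V_\R \cap L)-\dim V$. This function is $G$-invariant, and we
have shown that its maximum is positive. Since $e(V)=\dim(T_zZ \cap V_\C)$ for all
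$V$, linear algebra gives
\[
\delta(V+V')+\delta(V \cap V') \ge \delta(V)+\delta(V').
\]
Thus a sum of subspaces maximizing $\delta$ again maximizes $\delta$. The sum of
the $G$-translates of one such subspace has the required properties.
\end{proof}

\section{The $S$-Unit Equation and Ramification}\label{sec:ram}
Fix $\ell \ge 5$, $S$ and $B$. In this section we suppose that $(\lambda_i,\mu_i)$
is an infinite sequence of distinct pairs as in Theorem~\ref{thm:precise}, and that
\begin{equation}\label{eqn:norm}
\Norm(\mu_i)=v \quad \text{is independent of } i.
\end{equation}
The field $F_i=\Q(\lambda_i)$ is Galois of odd degree, hence totally real. Let
$\sigma_i$ be a generator of $\Gal(F_i/\Q)$, and put
\[
P_i=\bigl((\sigma_i^j\lambda_i)_j,\ (\sigma_i^j\mu_i)_j\bigr) \in \Gm^{2\ell},
\qquad j \in \Z/\ell\Z.
\]
By Northcott's theorem, $h(P_i) \to \infty$. We denote the coordinates on
$\Gm^{2\ell}$ by $x_j$, $y_j$, and let $G$ be the cyclic group of order $\ell$
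that acts by shifting the index $j$.

\begin{lemma}\label{lem:fixed}
After passing to a subsequence, the Zariski closure $Z$ of $\{P_i\}$ is
irreducible and $G$-stable, and $1 \le \dim Z \le \ell-1$. Moreover $Z$ contains a
point
\[
\mathbf{b}=(b,\dots,b,\,1-b,\dots,1-b), \qquad b \in \overline{\Q}\setminus\{0,1\}.
\]
\end{lemma}
\begin{proof}
By the Siegel--Mahler theorem we may assume that the $F_i$ are distinct. Choose a
positive-dimensional irreducible component $Z$ of the closure, and retain only
the $P_i$ that lie in it; they are dense in $Z$. On $Z$ we have
\begin{equation}\label{eqn:Z}
x_j+y_j=1, \qquad \prod_j y_j=v,
\end{equation}
so $\dim Z \le \ell-1$. Let $E$ be a number field over which $Z$ is defined. For
large $i$ we have $F_i \cap E=\Q$, so the shifts of $P_i$ are its conjugates over
$E$ and belong to $Z$. Hence $Z$ is $G$-stable.

Suppose $Z$ has no point at which all the $x_j$ are equal. By the Nullstellensatz,
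$\sum_j A_j\cdot(x_j-x_0)=1$ on $Z$ for some Laurent polynomials $A_j$ over $E$. Let
$q_i$ be the largest prime that ramifies in $F_i$. By Hermite's theorem
$q_i \to \infty$, so for large $i$ the numbers $A_j(P_i)$ and the coordinates of
$P_i$ are integral above $q_i$. As $\ell$ is prime, the inertia group of $q_i$ is
all of $\Gal(F_i/\Q)$. So the conjugates of $\lambda_i$ are congruent modulo the
prime above $q_i$. Evaluating our identity at $P_i$ now gives $0 \equiv 1$, a
contradiction.
\end{proof}

By \eqref{eqn:Z}, a tangent vector $(\xi,\eta)$ to $Z$ at $(x,y)$ satisfies
\begin{equation}\label{eqn:tangent}
x_j\xi_j+y_j\eta_j=0 \quad \text{for all } j, \qquad \sum_j \eta_j=0.
\end{equation}
Write $\Q^\ell=\Q\one \oplus I$, where $\one=(1,\dots,1)$ and $I$ consists of the
vectors with coordinate sum $0$. The ring $\Q[G]$ acts on $I$ through the field
$\Q(\zeta_\ell)$, over which $I$ has dimension $1$.

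The vectors $\log\lvert P_i\rvert/h(P_i) \in \R^{2\ell}$, formed with the usual
absolute value, are bounded. We take the subsequence in Lemma~\ref{lem:fixed} from
one along which they converge, say to $\omega$. Let $L$ be the real span of
$(\one,0)$ and the shifts of $\omega$. By \eqref{eqn:norm}, the last $\ell$
coordinates of $\omega$ have sum $0$. Therefore
\begin{equation}\label{eqn:L}
L=\R(\one,0) \oplus L_0, \qquad L_0 \subseteq I_\R^2, \qquad \dim L_0 \le \ell-1;
\end{equation}
indeed $L_0$ is spanned by the $\ell$ shifts of the projection of $\omega$ to
$I_\R^2$, and these have sum $0$.

\begin{lemma}\label{lem:slope}
The space $L$ satisfies \eqref{eqn:small}. There is a subspace
$V=V_1 \oplus V_0$ satisfying \eqref{eqn:excess}, with $V_1 \subseteq (\Q\one)^2$ and
\[
V_0=\{(\xi,\rho\xi) : \xi \in I\},
\]
where $\rho \in \Q[G]$ has $c=b/(b-1)$ as an eigenvalue on $I_\C$.
\end{lemma}
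\begin{proof}
At each infinite place of $F_i$, the vector of logarithms of the absolute values
of $P_i$ is a shift of $h(P_i)(\omega+o(1))$. At finite places not above $S$ it is
zero. At places above $S$ it is bounded if (a) holds, and by \eqref{eqn:norm} it
lies within bounded distance of $\R(\one,0)$ if (b) holds. This proves
\eqref{eqn:small}.

Let $V$ be given by Lemma~\ref{lem:torus}. Being $G$-stable, it decomposes as
$V_1 \oplus V_0$, with $V_1 \subseteq (\Q\one)^2$ and $V_0$ a
$\Q(\zeta_\ell)$-subspace of $I^2$. If $V_0=I^2$, then \eqref{eqn:excess} and
\eqref{eqn:L} give $e(V)>\ell-1 \ge \dim Z$, which is impossible.

On the other hand $e(V) \ge 1$, so $T_{\mathbf{b}}Z \cap V_\C$ contains a non-zero
vector $(\xi,\eta)$. By \eqref{eqn:tangent} we have $\eta=c\xi$ and
$\eta \in I_\C$. As $c \ne 0$, we see that $\xi$ is a non-zero element of $I_\C$, and
that $(\xi,c\xi) \in (V_0)_\C$. Hence $V_0$ is a $\Q(\zeta_\ell)$-line different
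from $0 \oplus I$. It is therefore the graph of some $\rho$, and $\rho\xi=c\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:precise}}

\subsection*{Solutions satisfying (a)}
Suppose there are infinitely many. Their norms take finitely many values, so we
can choose an infinite sequence on which both $\Norm(\lambda_i)=u$ and
$\Norm(\mu_i)=v$ are constant. We apply Section~\ref{sec:ram}. Now also
$\prod_j x_j=u$ on $Z$, so $b^\ell=u$ and $(1-b)^\ell=v$.

We \textbf{claim} that $b \in \Q$. All conjugates of $b$ lie on a circle centred at
$0$ and on a circle centred at $1$, so $b$ has degree at most $2$. But every
irreducible factor of $X^\ell-u$ over $\Q$ has degree $1$, $\ell-1$ or $\ell$. As
$\ell \ge 5$, the claim follows.

Thus $c \in \Q$, and $\rho-c$ acts on $I$ as a non-invertible element of the field
$\Q(\zeta_\ell)$. So $\rho=c$ on $I$. Let $(\xi,\eta) \in T_{P_i}Z \cap V_\C$. Both
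norms are constant on $Z$, so $\xi$, $\eta \in I_\C$ and hence $\eta=c\xi$. By
\eqref{eqn:tangent}, $(x_j+cy_j)\xi_j=0$ for all $j$, where $(x,y)=P_i$. The first
factor vanishes only if $x_j=b$, whereas $x_j$ is irrational. Therefore
$\xi=\eta=0$ and $e(V)=0$, contradicting \eqref{eqn:excess}.

\subsection*{Solutions satisfying (b)}
We need one more lemma.

\begin{lemma}\label{lem:kappa}
Let $F$ be cyclic of degree $\ell$, and let $\tau$ generate $\Gal(F/\Q)$. Let
$(\lambda,\mu)$ be a solution to \eqref{eqn:unit} satisfying (b), with
$\Norm(\mu)=1$. Put $\kappa=\mu\,\tau(\lambda)/\lambda$. Then
$h(\lambda) \ll 1+h(\kappa)$, where the implied constant depends only on $\ell$
and $S$.
\end{lemma}
\begin{proof}
Let $\mathcal{U}$ be the group of units of $\OO_F$ of norm $1$. It is a
torsion-free $\Z[\zeta_\ell]$-module of rank $1$, and by (b) it contains $\mu$ and
$\kappa$. In particular $\lambda \in \OO_F$. With $\theta=1/\lambda$ we have
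\begin{equation}\label{eqn:rec}
\theta-1=\kappa\,\tau(\theta).
\end{equation}
Taking traces shows that $\kappa \ne 1$. Also $\mu \ne 1$, so the conjugates of
$\mu$ generate a subgroup of $\mathcal{U}$ of finite index $m$. Regulators of
number fields are bounded below by an absolute positive constant \cite{Zim}, so
Hadamard's inequality gives $m \ll h(\mu)^{\ell-1}$.

Let $\fp$ be a prime above $p \in S$ with $k=\ord_\fp(\lambda)>0$. By (b), every
conjugate of $\mu$ is $1$ modulo $\fp^k$. Hence $\kappa^m \equiv 1 \pmod{\fp^k}$.
Let $M=\#(\OO_F/p^2\OO_F)^\times \le p^{2\ell}$. Then $\kappa^M \ne 1$ and
$\kappa^M \equiv 1 \pmod{p^2}$, so
\[
k \le \ord_\fp(\kappa^{Mm}-1)=\ord_\fp(\kappa^M-1)+\ord_\fp(m)
\ll 1+h(\kappa)+\log m.
\]
It follows that $u=\Norm(\lambda)$ satisfies
$h(u) \ll h(\kappa)+\log(2+h(\lambda))$.

Iterating \eqref{eqn:rec} gives $\tau^j(\theta)=\alpha_j\theta+\beta_j$ for
$0 \le j<\ell$, where $\alpha_j \ne 0$ and
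$h(\alpha_j),\,h(\beta_j) \ll 1+h(\kappa)$. So $\theta$ is a root of the polynomial
$\prod_j(\alpha_jX+\beta_j)-1/u$, which has degree $\ell$. Bounding the height of a
root by the heights of the coefficients, we obtain
\[
h(\lambda)=h(\theta) \ll h(\kappa)+\log(2+h(\lambda)),
\]
and the lemma follows.
\end{proof}

Suppose there is an infinite sequence of distinct pairs $(\lambda_i,\mu_i)$
satisfying (b). At any prime, the pair of valuations of a solution has one of the
forms $(k,0)$, $(0,k)$, $(-k,-k)$ with $k \ge 0$. Let $k_i$ be the largest $k$ that
occurs for $(\lambda_i,\mu_i)$. By the case already treated, $k_i \to \infty$. The
group generated by $\lambda \mapsto 1-\lambda$ and $\lambda \mapsto 1/\lambda$
preserves (b) and permutes the three forms transitively. So we may assume that
$\lambda_i$ has valuation $k_i$ at one, and hence every, prime above a fixed
$p \in S$.

The rational $S$-unit $v_i=\Norm(\mu_i)$ then satisfies
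$\ord_p(v_i-1) \ge k_i/\ell$ and $h(v_i) \ll k_i$. By Yu's bound for $p$-adic linear
forms in logarithms \cite{Yu}, every rational $S$-unit $v \ne 1$ satisfies
$\ord_p(v-1) \ll_S \log(2+h(v))$. Hence $v_i=1$ for all large $i$, and we may apply
Section~\ref{sec:ram} with $v=1$.

As $(1-b)^\ell=1$ and $b \ne 0$, we have $b=1-\zeta$ for a primitive $\ell$-th root
of unity $\zeta$, and so $c=1-\zeta^{-1}$. By Lemma~\ref{lem:slope} there is a
non-trivial character $\psi$ of $G$ with $\psi(\rho)=c$. Choose $g \in G$ with
$\psi(g)=\zeta^{-1}$, say $(g\xi)_j=\xi_{j+t}$ with $t \not\equiv 0 \pmod{\ell}$. Then
$\psi(\rho)=\psi(1-g)$, and therefore $\rho=1-g$ on $I$. Consequently every vector
$(\xi,\eta)$ in $\C(\one,0) \oplus (V_0)_\C$ satisfies
\begin{equation}\label{eqn:rel}
\eta_j=\xi_j-\xi_{j+t} \qquad \text{for all } j.
\end{equation}
A tangent vector to $Z$ that lies in $V_\C$ has $\sum_j\eta_j=0$, so it satisfies
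\eqref{eqn:rel}. Together with \eqref{eqn:tangent} this gives $\xi_j=y_j\xi_{j+t}$,
so the vector is determined by $\xi_0$. Thus $e(V) \le 1$.

Now \eqref{eqn:excess} forces $V_\R \subseteq L$. Comparing dimensions in
\eqref{eqn:L}, we obtain $L_0=(V_0)_\R$, so \eqref{eqn:rel} holds on all of $L$. In
other words, the exponent vector of the monomial $y_0x_t/x_0$ belongs to $L^\perp$.
By \eqref{eqn:small},
\[
h\bigl(\mu_i\,\sigma_i^t(\lambda_i)/\lambda_i\bigr)=o(h(P_i))=o(h(\lambda_i)).
\]
Since $h(\lambda_i) \to \infty$, this contradicts Lemma~\ref{lem:kappa}.
Theorems~\ref{thm:precise} and~\ref{thm:main} are proved.

\section{Proof of Corollaries~\ref{cor:FLT} and~\ref{cor:coeff}}
We use the following special case of a criterion of Freitas and Siksek
\cite[Theorem 3]{FS}. Let $F$ be a totally real field of odd degree in which $2$ is
inert, and let $\fp=2\OO_F$ and $S=\{2\}$. If every solution to \eqref{eqn:unit}
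satisfies
\[
\max\{\lvert\ord_\fp(\lambda)\rvert,\lvert\ord_\fp(\mu)\rvert\} \le 4,
\qquad \ord_\fp(\lambda\mu) \equiv 1 \pmod 3,
\]
then the asymptotic Fermat's Last Theorem holds over $F$. The rational solutions
are $(-1,2)$, $(2,-1)$ and $(1/2,1/2)$, and they satisfy both conditions. So
Corollary~\ref{cor:FLT} follows from Theorem~\ref{thm:main}.

For Corollary~\ref{cor:coeff}, take $\lambda=\alpha\varepsilon/\gamma$ in (i). In
(ii) take $\lambda$ to be a root of $f$, so that $\lambda$ and $1-\lambda$ are
algebraic integers of norms $-f(0)$ and $f(1)$. In both cases condition (a) of
Theorem~\ref{thm:precise} holds for fixed $S$ and $B$.

\section{Proof of Theorem~\ref{thm:counter}}
Let $z$ be in the upper half-plane and $q=\exp(2\pi iz)$. The function
\[
t=\eta(z)/\eta(25z) \in q^{-1}+\Z[[q]],
\]
where $\eta$ is Dedekind's function, generates the function field of $X_0(25)$ and
has its only pole at the cusp $\infty$. Let $A=(\Z/25\Z)^\times/\{\pm1\}$, a cyclic
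group of order $10$. For $a \in A$ put $\wp_a=\wp(az;\,\Z+25z\Z)$ and
\[
\lambda_a=\frac{\wp_a-\wp_{6a}}{\wp_a-\wp_{11a}}, \qquad
\mu_a=1-\lambda_a=\frac{\wp_{6a}-\wp_{11a}}{\wp_a-\wp_{11a}}.
\]
By the homogeneity of $\wp$, a matrix in $\Gamma_0(25)$ with upper left entry
$\alpha$ takes $\lambda_a$ to $\lambda_{\alpha a}$. So the $\lambda_a$ are functions
on $X_1(25)$, forming an orbit under the Galois group $A$ of
$X_1(25) \to X_0(25)$.

\begin{lemma}\label{lem:modular}
The polynomial $f(X,t)=\prod_{a \in A}(X-\lambda_a)$ belongs to $\Z[t][X]$ and is
irreducible over $\C(t)$. Moreover $f(0,t)$ and $f(1,t)$ belong to $\{\pm1\}$.
\end{lemma}
\begin{proof}
As $1$, $6$, $11$ are distinct in $A$, the functions $\lambda_a$, $\mu_a$ have no
zeros or poles in the upper half-plane. To examine the cusps, recall that on
$\C^\times/Q^\Z$ the function $\wp$ is given, up to an affine transformation that
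cancels in $\lambda_a$, by
\[
x(s)=\sum_{n \in \Z}\frac{Q^ns}{(1-Q^ns)^2}.
\]
Near any cusp we have $Q \to 0$ and
\[
\lambda_a=\frac{x(s)-x(s^6)}{x(s)-x(s^{11})},
\]
where $s=\zeta Q^{j/25}$ is a point of exact order $25$, with $\zeta^{25}=1$ and
$0 \le j \le 12$. If $5 \nmid j$, then the subgroup $\langle s\rangle$ is generated
by a $25$-th root of $Q$, which means that the cusp lies above $\infty$.

Suppose $5 \mid j$. If $j=0$, then $x(s)$, $x(s^6)$, $x(s^{11})$ tend to the three
distinct numbers $\zeta^k/(1-\zeta^k)^2$ with $k=1$, $6$, $11$. If $j=5$ or $10$,
then $\nu=\zeta^5$ is a primitive fifth root of unity, and modulo $Q^\Z$ we have
$s^6=\nu s$ and $s^{11}=\nu^2s$. As $0<j/25<1/2$, we have $x(\nu^ks) \sim \nu^ks$,
so $\lambda_a \to 1/(1+\nu)$. In each case the limit of $\lambda_a$ is different from
$0$, $1$, $\infty$. Thus all zeros and poles of $\lambda_a$ and $\mu_a$ lie above
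$\infty$. It follows that $f \in \C[t][X]$, and that $f(0,t)$ and $f(1,t)$ are
constants.

At $\infty$ we have $Q=q^{25}$, and $x(q^a) \in q^a+q^{a+1}\Z[[q]]$ for
$1 \le a \le 12$. So all the $\lambda_a$ and $\mu_a$ have $q$-expansions with integer
coefficients and leading coefficient $\pm1$. Hence $f \in \Z[t][X]$, and the two
constants are $\pm1$.

Finally, the orders in $q$ of $(\lambda_a,\mu_a)$ for $a=1$, $6$, $7$ are
$(0,5)$, $(0,3)$, $(5,0)$ respectively. The elements $6$ and $7$ generate the
subgroups of $A$ of orders $5$ and $2$, so the stabilizer of $\lambda_1$ is trivial.
Thus $f$ is irreducible over $\C(t)$.
\end{proof}

Let $M$ be the field generated over $\Q(t)$ by the $\lambda_a$. It lies in
$\Q((q))$, which is linearly disjoint from $\C$ over $\Q$, and $\C M$ is the function
field of $X_1(25)$. Hence $M/\Q(t)$ is cyclic of degree $10$, and $M$ contains every
function on $X_1(25)$ with rational $q$-expansion.

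We first prove (ii). Let $E$ be any number field containing $\sqrt{5}$, $\sqrt{-3}$
and $\zeta_{11}$. By Hilbert's irreducibility theorem there is $t_0 \in \Z$ such that
$f(X,t_0)$ is irreducible over $E$. A root of this polynomial generates a cyclic
field $F$ of degree $10$ with $F \cap E=\Q$, and by Lemma~\ref{lem:modular} the root
is an exceptional unit. The quadratic and quintic subfields of $F$ are not
contained in $E$, so they are not exceptional, by the results of \cite{Nagell} and
\cite{FKS} recalled in the introduction. Thus $F$ is minimal. Replacing $E$ by $EF$
and repeating, we obtain infinitely many such fields.

For (i), let $r(z) \in q^{1/5}\Z[[q]]$ be the Rogers--Ramanujan continued fraction.
It is a modular function for $\Gamma(5)$, and it satisfies Ramanujan's identity
$1/r-1-r=\eta(z/5)/\eta(5z)$; see \cite{Duke}. Hence $w=r(5z)$ is a function on
$X_1(25)$ belonging to $M$, and
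\[
t=1/w-1-w.
\]
Therefore $M/\Q(w)$ is cyclic of degree $5$. Let $p \in S$ and specialize $w$ to
$p^k$ with $k \ge 1$. Each root $\lambda$ of $f(X,\,p^{-k}-1-p^k)$ generates either
$\Q$ or a cyclic quintic field. By Lemma~\ref{lem:modular}, both $\lambda$ and
$1-\lambda$ are units away from $p$. As $f$ depends on $t$, infinitely many
different $\lambda$ arise as $k$ varies. By the Siegel--Mahler theorem, they generate
infinitely many different fields. This proves (i).

\section{Proof of Theorem~\ref{thm:quartic}}
Every field containing $\sqrt5$ is exceptional. Let $F$ be an exceptional cyclic
quartic field whose quadratic subfield $K$ is not $\Q(\sqrt5)$. Let $\lambda+\mu=1$
with $\lambda$, $\mu \in \OO_F^\times$, and let $\nu_1$, $\nu_2 \in \{\pm1\}$ be the
norms of $\lambda$, $\mu$ to $\Q$.

We first determine $K$, arguing as in \cite{FKS}. A prime $p$ that ramifies in $K$ is
totally ramified in $F$. So $\lambda$ is congruent to an integer $b$ modulo the prime
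above $p$, and $b^4 \equiv \nu_1$, $(1-b)^4 \equiv \nu_2 \pmod p$. Hence $p$ divides
\[
\Res(X^8-1,(X-1)^8-1)=-3^7 \times 5^3 \times 17^3.
\]
The ramification is tame, so $p \equiv 1 \pmod 4$, and $p=5$ or $17$. As
$K \ne \Q(\sqrt5)$, the prime $17$ does ramify. For $p=17$ the only possibilities are
$b \equiv -1$, $2$, $9$, and each of them gives
\begin{equation}\label{eqn:signs}
(\nu_1,\nu_2) \ne (1,1).
\end{equation}
This rules out $p=5$, so $K=\Q(\sqrt{17})$.

Let $\sigma$ generate $\Gal(F/\Q)$ and write $\lambda_j=\sigma^j\lambda$,
$\mu_j=\sigma^j\mu$. Put $u=\lambda_0\lambda_2$ and $v=\mu_0\mu_2$, and let $u'$, $v'$
be the conjugates of these units of $K$. Then
\begin{equation}\label{eqn:traces}
\lambda_0+\lambda_2=1+u-v, \qquad \mu_1+\mu_3=1+v'-u'.
\end{equation}
Modulo $\sqrt{17}$ we have $u \equiv b^2$ and $v \equiv (1-b)^2$, so $u \ne -v$. The
substitutions $\lambda \mapsto 1-\lambda$ and $\lambda \mapsto 1/\lambda$ generate all
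permutations of the homogeneous coordinates of $(u:v:1)$. We may therefore assume
that either $u=v$ or $\lvert u\rvert<1<\lvert v\rvert$.

Suppose $u=v$. Then $\nu_1=\nu_2=-1$ and $\lambda_0+\lambda_2=1$. If $p$ is any prime
ramified in $F$, its inertia group contains $\sigma^2$, so $2\lambda \equiv 1$ modulo
every prime above $p$. Taking norms gives $-16 \equiv 1 \pmod p$. Thus $17$ is the
only ramified prime, and by the Kronecker--Weber theorem $F$ is the quartic subfield
of $\Q(\zeta_{17})$.

This case does occur. Let $\varepsilon=4+\sqrt{17}$, the fundamental unit of $K$. A
root of $X^2-X-\varepsilon$ is an exceptional unit with $u=v=-\varepsilon$. It
generates a cyclic quartic field, because the discriminant $17+4\sqrt{17}$ has norm
$17$.

It remains to exclude $\lvert u\rvert<1<\lvert v\rvert$. As $\varepsilon>8$, we then
have $\lvert u\rvert,\lvert v'\rvert<1/8$ and $\lvert v\rvert,\lvert u'\rvert>8$.
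Replacing $\lambda$ by $\lambda_2$ and $\sigma$ by $\sigma^{-1}$ as necessary, we may
assume $\lvert\lambda_0\rvert \le \lvert\lambda_2\rvert$ and
$\lvert\mu_1\rvert \le \lvert\mu_3\rvert$. Both sums in \eqref{eqn:traces} exceed
$6.875$ in absolute value. So $\lvert\lambda_2\rvert,\lvert\mu_3\rvert>3.4$, whence
$\lvert\lambda_0\rvert,\lvert\mu_1\rvert<1/27$. Using \eqref{eqn:traces} again, we
obtain in turn
\begin{equation}\label{eqn:sizes}
\lvert\lambda_2\rvert,\ \lvert\mu_3\rvert>6.8, \qquad
\lvert\lambda_0\rvert,\ \lvert\mu_1\rvert<1/54, \qquad
\lvert\mu_2\rvert,\ \lvert\lambda_3\rvert>7.8.
\end{equation}
In particular $\lambda_0$ and $\lambda_2$ are not complex conjugates, so $F$ is real.

Consider the element $\Theta=\Norm_{F/K}(1-\lambda_1\mu_0)$ of $\OO_K$. Since
$1-\lambda_1\mu_0=\lambda_0\lambda_1+\mu_1$, we have
\begin{align*}
\Theta&=(\lambda_0\lambda_1+\mu_1)(1-\lambda_3\mu_2)\\
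&=\Bigl(1-\frac{1}{\lambda_3\mu_2}\Bigr)
\Bigl(\nu_1\Bigl(1-\frac1{\lambda_2}\Bigr)
+\frac{\nu_2}{\mu_0}\Bigl(1-\frac1{\mu_3}\Bigr)\Bigr).
\end{align*}
By \eqref{eqn:sizes}, $\Theta=\nu_1\alpha+\nu_2\beta$ with $\alpha$, $\beta$ in the
interval $(0.8,1.2)$. So \eqref{eqn:signs} gives $-2.4<\Theta<0.4$. The conjugate of
$\Theta$ is $\Theta'=(1-\lambda_2\mu_1)(1-\lambda_0\mu_3)$, and
\[
\lvert\lambda_2\mu_1\rvert=\frac{\lvert 1-1/\mu_2\rvert}{\lvert\mu_0\mu_3\rvert}<0.17,
\qquad
\lvert\lambda_0\mu_3\rvert=\frac{\lvert 1-1/\lambda_3\rvert}{\lvert\lambda_1\lambda_2\rvert}<0.17.
\]
Thus $0.68<\Theta'<1.37$, and so $0<\Theta'-\Theta<3.8<\sqrt{17}$. But the difference
between an element of $\OO_K$ and its conjugate is an integer multiple of
$\sqrt{17}$. This contradiction proves Theorem~\ref{thm:quartic}.

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93}
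(1971), 252--268.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Anomalous
subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007),
no.~19.

\bibitem{Darmon} H.~Darmon, \emph{Note on a polynomial of Emma Lehmer}, Math. Comp.
\textbf{56} (1991), 795--800.

\bibitem{Duke} W.~Duke, \emph{Continued fractions and modular functions}, Bull. Amer.
Math. Soc. \textbf{42} (2005), 137--162.

\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit Equations in Diophantine
Number Theory}, Cambridge University Press, 2015.

\bibitem{FKS} N.~Freitas, A.~Kraus and S.~Siksek, \emph{The unit equation over cyclic
number fields of prime degree}, Algebra Number Theory \textbf{15} (2021), 2647--2653.

\bibitem{FS} N.~Freitas and S.~Siksek, \emph{The asymptotic Fermat's Last Theorem for
five-sixths of real quadratic fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

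\bibitem{Hab} P.~Habegger, \emph{On the bounded height conjecture}, Int. Math. Res.
Not. (2009), 860--886.

\bibitem{KS} M.~Khawaja and S.~Siksek, \emph{On the unit equation
$\varepsilon+\delta=n$ in cubic fields}, arXiv:2606.02244.

\bibitem{KL} D.~Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lec} O.~Lecacheux, \emph{Unit\'es d'une famille de corps li\'es \`a la courbe
$X_1(25)$}, Ann. Inst. Fourier \textbf{40} (1990), 237--253.

\bibitem{Lu} J.~Lu, \emph{Exceptional units in cubic fields and fields of unit rank
two}, arXiv:2612.01250.

\bibitem{Nagell} T.~Nagell, \emph{Sur un type particulier d'unit\'es alg\'ebriques},
Ark. Mat. \textbf{8} (1969), 163--184.

\bibitem{TVY} M.~Tinkov\'a, R.~Visser and P.~Yatsyna, \emph{Sums of two units in
number fields}, arXiv:2502.01345.

\bibitem{Tri} N.~Triantafillou, \emph{There are no exceptional units in number fields
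of degree prime to $3$ where $3$ splits completely}, Proc. Amer. Math. Soc. Ser. B
\textbf{8} (2021), 371--376.

\bibitem{VV} B.~Viray and I.~Vogt, \emph{Likely and unlikely ramification of algebraic
points on curves}, arXiv:2610.17262.

\bibitem{Yu} K.~Yu, \emph{$p$-adic logarithmic forms and group varieties III}, Forum
Math. \textbf{19} (2007), 187--280.

\bibitem{Zim} R.~Zimmert, \emph{Ideale kleiner Norm in Idealklassen und eine
Regulatorabsch\"atzung}, Invent. Math. \textbf{62} (1981), 367--380.

\end{thebibliography}

\end{document}
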